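\documentclass[11pt,a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm,bbm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\oo}{\operatorname{o}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short proof of the asymptotic normality of intermediate expectiles for short-tailed data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daouia, Padoan and Stupfler proved that, for a strongly mixing time series with negative extreme value index, an intermediate empirical expectile and an empirical quantile of the same size are jointly asymptotically normal. We give a short proof of their theorem. Both estimators are controlled by the sign of a sum, and one elementary blocking lemma handles every sum involved, including the sample mean. No expansion of tail expectiles or of the survival function is needed, and independent data require no separate argument. The proof also removes a summability condition on the mixing coefficients and lowers the moment assumption to a finite variance.
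\end{abstract}

\section{Introduction}
\label{sec:intro}

The expectile of level $\tau\in(0,1)$ of an integrable random variable $X$ was defined by \cite{newpow1987} as
\[
\xi_{\tau}=\argmin_{\theta\in\mathbb{R}}\E[\eta_{\tau}(X-\theta)-\eta_{\tau}(X)],\quad\mbox{where }\eta_{\tau}(x)=|\tau-\ind\{x\le 0\}|\,x^2 .
\]
For $\tau\ge 1/2$ it is a risk measure that is both coherent and elicitable \citep{belklamulgia2014,zie2016}, which explains the interest in estimating it at levels close to 1. For heavy tails, this problem was studied by \cite{daogirstu2018} with independent data and by \cite{davpadstu2023} with time series. The short-tailed case, where the extreme value index is negative, is due to \cite{daopadstu2022}. Their Theorem~1 gives the joint Gaussian limit of the Least Asymmetrically Weighted Squares (LAWS) estimator of an intermediate expectile and of an empirical quantile. Their theory of extrapolated LAWS estimators rests on this theorem.

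The proof in \cite{daopadstu2022}, which is the simplest that we know of, already avoids the convex optimization arguments used for heavy tails. Following \cite{jon1994}, it views the expectile as a quantile of an auxiliary distribution. The empirical survival function of that distribution is a ratio involving the excesses over a threshold and the sample mean. The limit of this ratio is obtained first and is then inverted. The supporting results include a second-order inversion lemma for the tail of $X$, limit theory for tail sums, and a central limit theorem for the sample mean, which calls for its own moment and mixing assumptions.

The purpose of this note is to prove the same theorem with fewer tools. We use three observations.
\begin{enumerate}[label=(\alph*)]
\item The estimating function of the expectile is a monotone sum, so there is no need to form a ratio. Its mean is an integral of the survival function over a short interval, where first-order information suffices. The level $\tau$ enters only through a one-line upper bound.
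\item With a short tail, a normalized excess is a bounded mixture of indicators. All covariances therefore follow from dominated convergence, and the Lindeberg condition is automatic.
\item The sample mean need not be asymptotically normal. It only has to be negligible at the rate of the tail sums, and the blocks used for those sums show this by the Cauchy--Schwarz inequality.
\end{enumerate}
We also write the data as a function of uniform variables. The second-order condition is then used once, in the form in which it is assumed, and independent data with a possibly discontinuous distribution become a special case of the dependent setting.

The underlying techniques are classical. Reading the law of an estimator from the sign of a monotone estimating function is the argument of \cite{hub1964}, and the inversion in \cite{daopadstu2022} is of the same nature. Expectiles of fixed level are treated as roots of estimating equations by \cite{holkla2016}. Big and small blocks go back to Bernstein, and were applied to tail sums by \cite{rooleahaa1998}. Covariances of excesses are expressed as integrals of tail copulas in \cite{davpadstu2023} and \cite{daopadstu2022}. The passage to uniform order statistics is the usual route to intermediate quantiles \citep[Chapter~2]{haafer2006}. Our contribution is the shorter argument, together with the weaker assumptions that it allows.

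Section~\ref{sec:main} sets out the model, states the theorem and compares its assumptions with the original ones. Appendix~\ref{sec:proofs} contains the complete proof, which uses no result from \cite{daopadstu2022}.

\section{Main results}
\label{sec:main}

\subsection{Tail and dependence conditions}

Write $F$ for the distribution function of $X$ and $\Fbar=1-F$. Let $q_{\tau}=\inf\{x\,|\,F(x)\ge\tau\}$, let $U(s)=q_{1-1/s}$ for $s>1$, and let $x^{\star}=\sup\{x\,|\,F(x)<1\}$. The three conditions below are those of \cite{daopadstu2022}. The first describes the right tail.

\vskip1ex\noindent
Condition $\mathcal{C}_2(\gamma,a,\rho,A)\ $ We have $\gamma<0$ and $\rho\le 0$, the function $a$ is positive, the function $A$ is measurable, has constant sign and tends to 0 at infinity, and for every $z>0$,
\[
\lim_{s\to\infty}\frac{1}{A(s)}\left(\frac{U(sz)-U(s)}{a(s)}-\frac{z^{\gamma}-1}{\gamma}\right)=\int_1^z v^{\gamma-1}\left(\int_1^v u^{\rho-1}\dd u\right)\mathrm{d}v .
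\]

\vskip1ex\noindent
The other two concern a strictly stationary sequence $(X_t)_{t\ge1}$ of copies of $X$. Its strong mixing coefficient $\alpha(l)$ is the supremum of $|\PP(B\cap B')-\PP(B)\PP(B')|$ over all $i\ge 1$, $B\in\sigma(X_t,\,t\le i)$ and $B'\in\sigma(X_t,\,t\ge i+l)$.

\vskip1ex\noindent
Condition $\mathcal{M}\ $ For some integer sequences $l_n\to\infty$ and $r_n\to\infty$, the quantities $l_n/r_n$, $r_n/n$ and $n\,\alpha(l_n)/r_n$ all tend to 0.

\vskip1ex\noindent
Condition $\mathcal{D}\ $ With $Y_t=\Fbar(X_t)$, the limit
\[
R_t(x,y)=\lim_{s\to\infty}s\,\PP(Y_1\le x/s,\ Y_{t+1}\le y/s)
\]
exists for all $t\ge1$ and $x,y\in(0,\infty)$. Moreover, for some $K\ge0$, some summable sequence $b(t)\ge0$ and all large $s$,
\[
\forall t\ge1,\ \forall x,y\in(0,1],\quad s\,\PP(Y_1\le x/s,\ Y_{t+1}\le y/s)\le b(t)\sqrt{xy}+\frac{K}{s}\,xy .
\]

\subsection{Asymmetric least squares estimation}

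Let $X_{1,n}\le\dots\le X_{n,n}$ be the order statistics of $X_1,\dots,X_n$. Given levels $\tau_n$ and $\alpha_n$, the LAWS estimator and the empirical quantile are
\[
\widehat{\xi}_{\tau_n}=\argmin_{\theta\in\mathbb{R}}\sum_{t=1}^n\eta_{\tau_n}(X_t-\theta)\quad\mbox{and}\quad\widehat{q}_{\alpha_n}=X_{\lceil n\alpha_n\rceil,n}.
\]
Put $p_n=\Fbar(\xi_{\tau_n})$, $k_n=np_n$ and $a_n=a(1/p_n)$.

\begin{theorem}
\label{theo:main}
Suppose that condition $\mathcal{C}_2(\gamma,a,\rho,A)$ holds and that $\E(|\min(X,0)|^2)<\infty$. Let $\tau_n,\alpha_n\uparrow1$ satisfy $k_n\to\infty$, $p_n/(1-\alpha_n)\to1$ and $\sqrt{k_n}A(1/p_n)=\OO(1)$.
\begin{enumerate}[label=(\roman*)]
\item Let $(X_t)_{t\ge1}$ be a strictly stationary sequence of copies of $X$ satisfying conditions $\mathcal{M}$ and $\mathcal{D}$, with $F$ continuous, $r_np_n\to0$ and $r_n/\sqrt{k_n}\to0$. Then
\[
\frac{\sqrt{k_n}}{a_n}\big(\widehat{\xi}_{\tau_n}-\xi_{\tau_n},\ \widehat{q}_{\alpha_n}-q_{\alpha_n}\big)\tod\mathcal{N}\big(0,\bm{V}(\gamma)+2\,\bm{C}(\gamma,R)\big),
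\]
where the symmetric matrices $\bm{V}(\gamma)$ and $\bm{C}(\gamma,R)$ have entries
\begin{align*}
V_{11}&=\frac{2}{(1-\gamma)(1-2\gamma)}, & C_{11}&=\frac{1}{\gamma^2}\iint_{(0,1]^2}\sum_{t=1}^{\infty}R_t(x^{-1/\gamma},y^{-1/\gamma})\dd x\dd y,\\
V_{12}&=\frac{1}{1-\gamma}, & C_{12}&=-\frac{1}{2\gamma}\int_0^1\sum_{t=1}^{\infty}[R_t(x^{-1/\gamma},1)+R_t(1,x^{-1/\gamma})]\dd x,\\
V_{22}&=1, & C_{22}&=\sum_{t=1}^{\infty}R_t(1,1).
\end{align*}
\item Let the $X_t$ be independent copies of $X$, with $F$ not necessarily continuous. Then the same convergence holds with limit $\mathcal{N}(0,\bm{V}(\gamma))$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with Theorem~1 in \cite{daopadstu2022}]
The conclusions are identical, and so are the assumptions in (ii). In (i), instead of our second moment condition and $r_n/\sqrt{k_n}\to0$, the original statement asks for some $\delta>0$ such that
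\[
\E(|\min(X,0)|^{2+\delta})<\infty,\quad\sum_{l\ge1}l^{2/\delta}\alpha(l)<\infty\quad\mbox{and}\quad r_n\big(r_n/\sqrt{k_n}\big)^{\delta}\to0 .
\]
For bounded $X$, it replaces the series condition by $\sum_{l\ge1}\alpha(l)<\infty$. The first of the displayed conditions implies our moment condition, the third implies $r_n/\sqrt{k_n}\to0$, and we use neither series condition. Theorem~\ref{theo:main} therefore contains every case of the original theorem.
\end{remark}

\begin{remark}[On the role of the sample mean]
The reason why the series conditions can be dropped is the following. Whatever the dependence, a sum of $r_n$ observations has variance at most $r_n^2\operatorname{Var}(X)$. Under condition $\mathcal{M}$ the $n/r_n$ blocks behave as if they were independent, so the error of the sample mean is at most of order $\sqrt{r_n/n}$. This is negligible with respect to $1/\sqrt{k_n}$ precisely because $r_np_n\to0$, which is assumed anyway.
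\end{remark}

\appendix
\section{Proofs of the main results}
\label{sec:proofs}

We work under the assumptions of Theorem~\ref{theo:main} and take $n$ large enough. We abbreviate $p_n,k_n,r_n,l_n,\xi_{\tau_n}$ to $p,k,r,l,\xi$, and set $\mu=\E(X)$, $d=x^{\star}-\xi$ and $x_+=\max(x,0)$.

\subsection{Auxiliary results}

We rely on four textbook facts. The first three are consequences of condition $\mathcal{C}_2(\gamma,a,\rho,A)$, see Theorem~1.2.1, Lemma~1.2.9 and Remark~B.3.8 in \cite{haafer2006}, respectively.
\begin{enumerate}[label=(F\arabic*)]
\item The endpoint $x^{\star}$ is finite, and $\Fbar(x^{\star}-xh)/\Fbar(x^{\star}-h)\to x^{-1/\gamma}$ as $h\downarrow0$, for every $x>0$.
\item As $s\to\infty$, $a(s)/(x^{\star}-U(s))\to-\gamma$.
\item The convergence in $\mathcal{C}_2(\gamma,a,\rho,A)$ is locally uniform in $z$. Since the limit is continuous and vanishes at $z=1$,
\[
\frac{U(sz)-U(s)}{a(s)}=\frac{z^{\gamma}-1}{\gamma}+\oo(|A(s)|)\quad\mbox{as }(s,z)\to(\infty,1).
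\]
\item If $\zeta$ and $\zeta'$ are complex random variables of modulus at most 1, measurable with respect to $\sigma(X_t,\,t\le i)$ and $\sigma(X_t,\,t\ge i+l)$ respectively, then $|\E(\zeta\zeta')-\E(\zeta)\E(\zeta')|\le16\,\alpha(l)$. This is Theorem~17.2.1 in \cite{ibrlin1971}, applied to real and imaginary parts.
\end{enumerate}

We first merge the two cases of the theorem by writing $X_t=U(1/Y_t)$, with $Y_t$ uniform on $(0,1)$. In case (i) this holds almost surely with $Y_t=\Fbar(X_t)$. In case (ii) only the law of the sample matters, so we may construct it from independent uniform $Y_t$. These satisfy the requirements of $\mathcal{D}$ with $R_t=0$, $b(t)=0$ and $K=1$. Their mixing coefficients vanish, so $\mathcal{M}$, $rp\to0$ and $r/\sqrt{k}\to0$ hold with $r=\lceil\min(k,1/p)^{1/4}\rceil$ and $l=\lceil\sqrt{r}\,\rceil$. In both cases (F4) applies to the $Y_t$, and we need not distinguish the cases again. We also put $R_0(x,y)=\min(x,y)$ and $b(0)=1$.

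By the definition of a quantile,
\begin{equation}
\label{eqn:switch}
U(1/y)>x\iff y<\Fbar(x).
\end{equation}
Since $0<p\to0$, we have $0<d\to0$. For any $\varepsilon>0$, (F1) gives $\Fbar(x^{\star}-(1+\varepsilon)d)>p$ eventually, and then $d\le x^{\star}-U(1/p)<(1+\varepsilon)d$ by~\eqref{eqn:switch}. Together with (F2), (F1) and the monotonicity of $\Fbar$, this shows that
\begin{equation}
\label{eqn:first}
\frac{d}{a_n}\to-\frac{1}{\gamma},\qquad\mbox{and}\qquad\frac{\Fbar(x^{\star}-x_nd)}{p}\to x^{-1/\gamma}\ \mbox{ whenever }x_n\to x>0 .
\end{equation}

The first lemma is the blocking argument. It allows a degenerate limit, which is how the sample mean will be handled.

\begin{lemma}
\label{lem:blocks}
Let $W_{n,t}=w_n(Y_t)$ be centered and square integrable, and let $c_n(t)=n\,\E(W_{n,1}W_{n,t+1})$. Suppose that, for some constant $L$ and every $t\ge0$,
\[
c_n(t)\to c(t)\quad\mbox{and}\quad|c_n(t)|\le L\,(b(t)+p).
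\]
If either $r\sup|w_n|\to0$ or $c\equiv0$, then $\sum_{t=1}^nW_{n,t}\tod\mathcal{N}(0,\sigma^2)$, where $\sigma^2=c(0)+2\sum_{t\ge1}c(t)$.
\end{lemma}

\begin{proof}
Let $S_j=W_{n,1}+\dots+W_{n,j}$. By stationarity,
\[
\frac{n}{j}\,\E(S_j^2)=c_n(0)+2\sum_{t=1}^{j-1}\Big(1-\frac{t}{j}\Big)c_n(t).
\]
For $j\le r$, the terms with $t>h$ contribute at most $2L(\sum_{t>h}b(t)+rp)$ in absolute value, and $rp\to0$. Hence this expression is bounded uniformly in $j\le r$, and it tends to $\sigma^2$ when $j=r-l$.

Let $m=\lfloor n/r\rfloor$. The sum over $mr<t\le n$ has variance $\OO(r/n)$ and can be discarded. Cut $\{1,\dots,mr\}$ into $m$ intervals of length $r$, and cut each interval into a big block of length $r-l$ followed by a small block of length $l$. For $j\in\{r-l,l\}$, let $T_j$ be the sum of the $W_{n,t}$ over the $m$ blocks of length $j$. Blocks of the same kind are at least $l$ apart. For fixed $\theta\in\mathbb{R}$, applying (F4) $m-1$ times gives
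\[
\big|\E(e^{\mathrm{i}\theta T_j})-[\E(e^{\mathrm{i}\theta S_j})]^m\big|\le16\,m\,\alpha(l)\to0,
\]
while Taylor's formula gives
\[
\E(e^{\mathrm{i}\theta S_j})=1-\frac{\theta^2}{2}\E(S_j^2)+\OO\big(\E[S_j^2\min(1,|S_j|)]\big).
\]
For $j=l$ we have $m\,\E(S_j^2)=\OO(l/r)\to0$, so $T_l\to0$ in probability. For $j=r-l$ we have $m\,\E(S_j^2)\to\sigma^2$. The remainder is then $\oo(1/m)$, because either $|S_j|\le r\sup|w_n|\to0$ or $\sigma^2=0$. Thus $\E(e^{\mathrm{i}\theta T_{r-l}})\to e^{-\theta^2\sigma^2/2}$, and Slutsky's lemma concludes.
\end{proof}

The second lemma applies this to excesses and exceedance counts.

\begin{lemma}
\label{lem:tail}
Let $(x^{\star}-u_n)/d\to1$ and $v_n/p\to1$. Put $J_t=(X_t-u_n)_+/a_n$ and $I_t=\ind\{Y_t<v_n\}$. Then
\[
(\mathbb{J}_n,\mathbb{I}_n):=\frac{1}{\sqrt{k}}\sum_{t=1}^n\big(J_t-\E(J_t),\ I_t-\E(I_t)\big)\tod\mathcal{N}\big(0,\bm{V}(\gamma)+2\,\bm{C}(\gamma,R)\big).
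\]
\end{lemma}

\begin{proof}
Since $X_t\le x^{\star}$, equivalence~\eqref{eqn:switch} yields
\[
J_t=\frac{x^{\star}-u_n}{a_n}\int_0^1\ind\{Y_t<f_n(x)\}\dd x,\quad\mbox{where }f_n(x)=\Fbar(x^{\star}-x(x^{\star}-u_n)).
\]
By~\eqref{eqn:first}, the factor before the integral tends to $-1/\gamma$, $f_n(x)/p\to x^{-1/\gamma}$, and $f_n(x)\le f_n(1)\le2p$ on $(0,1]$.

Fix $t\ge0$. As the margins are uniform, the function $(x,y)\mapsto p^{-1}\PP(Y_1<px,\ Y_{t+1}<py)$ is bounded by $\min(x,y)$ and is 1-Lipschitz in each variable. Its convergence to $R_t(x,y)$ therefore persists along sequences $(x_n,y_n)\to(x,y)$. By dominated convergence,
\[
\frac1p\,\E\begin{pmatrix}J_1J_{t+1}&J_1I_{t+1}\\ I_1J_{t+1}&I_1I_{t+1}\end{pmatrix}\to\bm{M}_t:=
\begin{pmatrix}
\frac{1}{\gamma^2}\int_0^1\!\int_0^1R_t(x^{-1/\gamma},y^{-1/\gamma})\dd x\dd y&-\frac1\gamma\int_0^1R_t(x^{-1/\gamma},1)\dd x\\[4pt]
-\frac1\gamma\int_0^1R_t(1,y^{-1/\gamma})\dd y&R_t(1,1)
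\end{pmatrix}.
\]

Fix $\lambda\in\mathbb{R}^2$ and let $H_t=\lambda_1J_t+\lambda_2I_t$, so that $|H_t|\le L\,\ind\{Y_t\le2p\}$ for some constant $L$. We apply Lemma~\ref{lem:blocks} to $W_{n,t}=(H_t-\E(H_t))/\sqrt{k}$. As $|\E(H_t)|\le2Lp$, we have $c_n(t)=p^{-1}\operatorname{Cov}(H_1,H_{t+1})\to\lambda^{\top}\bm{M}_t\lambda$. Condition $\mathcal{D}$ with $s=1/(2p)$ and $x=y=1$ gives
\[
|c_n(t)|\le\frac{L^2}{p}\big[\PP(Y_1\le2p,\ Y_{t+1}\le2p)+4p^2\big]\le L^2\,[2b(t)+4(K+1)p],
\]
and this is also true for $t=0$. Finally, $r\sup|w_n|\le2Lr/\sqrt{k}\to0$. By Lemma~\ref{lem:blocks} and the Cram\'er--Wold device, $(\mathbb{J}_n,\mathbb{I}_n)$ has a centered Gaussian limit with covariance matrix $\bm{M}_0+\sum_{t\ge1}(\bm{M}_t+\bm{M}_t^{\top})$. The series equals $2\,\bm{C}(\gamma,R)$ by Tonelli's theorem. The identities
\[
\int_0^1\!\int_0^1\min(x,y)^{\kappa}\dd x\dd y=\frac{2}{(\kappa+1)(\kappa+2)}\quad\mbox{and}\quad\int_0^1x^{\kappa}\dd x=\frac{1}{\kappa+1},
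\]
taken at $\kappa=-1/\gamma$, give $\bm{M}_0=\bm{V}(\gamma)$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

Write $\beta=1-\alpha_n$, so that $\beta/p\to1$. Fix $z_1,z_2\in\mathbb{R}$ and set
\[
u_n=\xi+z_1a_n/\sqrt{k}\quad\mbox{and}\quad v_n=\beta\,(1-z_2/\sqrt{k}).
\]
By~\eqref{eqn:first}, these sequences satisfy the assumptions of Lemma~\ref{lem:tail}, whose notation we keep.

\vskip1ex\noindent
\emph{Step 1: the expectile.} Let $\epsilon=(1-\tau_n)/(2\tau_n-1)>0$ and let $\overline{X}_n$ be the sample mean. The first-order conditions for $\xi$ and $\widehat{\xi}_{\tau_n}$ say that they are the zeros of the strictly decreasing functions
\[
\Psi(x)=\E[(X-x)_+]-\epsilon\,(x-\mu)\quad\mbox{and}\quad\widehat{\Psi}(x)=\frac1n\sum_{t=1}^n(X_t-x)_+-\epsilon\,(x-\overline{X}_n).
\]
In particular $\epsilon\,(\xi-\mu)=\E[(X-\xi)_+]\le dp$. Since $\xi-\mu\to x^{\star}-\mu>0$, it follows that $\epsilon=\OO(a_np)=\oo(p)$. Between $\xi$ and $u_n$, the function $\Fbar/p$ tends uniformly to 1, by~\eqref{eqn:first} and monotonicity. Hence
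\[
\Psi(u_n)=-\int_{\xi}^{u_n}(\Fbar(x)+\epsilon)\dd x=-\frac{a_np}{\sqrt{k}}\,(z_1+\oo(1)),
\]
and so
\[
\frac{\sqrt{k}}{a_np}\,\widehat{\Psi}(u_n)=\mathbb{J}_n+\frac{\epsilon}{a_np}\,\sqrt{k}\,(\overline{X}_n-\mu)-z_1+\oo(1).
\]
Now $\sqrt{k}\,(\overline{X}_n-\mu)$ is the sum of the variables $W_{n,t}=\sqrt{p/n}\,(X_t-\mu)$. For these, $|c_n(t)|\le p\operatorname{Var}(X)$ by the Cauchy--Schwarz inequality, and $\operatorname{Var}(X)$ is finite because $X\le x^{\star}$ and $\E(|\min(X,0)|^2)<\infty$. Lemma~\ref{lem:blocks} with $c\equiv0$ shows that this sum tends to 0 in probability. Therefore
\begin{equation}
\label{eqn:event1}
\left\{\frac{\sqrt{k}}{a_n}(\widehat{\xi}_{\tau_n}-\xi)\le z_1\right\}=\{\widehat{\Psi}(u_n)\le0\}=\{\mathbb{J}_n+\oo_{\PP}(1)\le z_1\}.
\end{equation}

\vskip1ex\noindent
\emph{Step 2: the uniform quantile.} Let $Y^*$ be the $(\lfloor n\beta\rfloor+1)$th smallest of $Y_1,\dots,Y_n$, and let $Q_n=\sqrt{k}\,(1-Y^*/\beta)$. Since $\E(I_t)=v_n$,
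\begin{equation}
\label{eqn:event2}
\{Q_n\le z_2\}=\{Y^*\ge v_n\}=\left\{\sum_{t=1}^nI_t\le n\beta\right\}=\{\mathbb{I}_n\le z_2\,\beta/p\}.
\end{equation}
The limit in Lemma~\ref{lem:tail} does not depend on $(z_1,z_2)$. Its marginal variances are positive because $R_t\ge0$, so its distribution function is continuous. By that lemma, the probability of the intersection of~\eqref{eqn:event1} and~\eqref{eqn:event2} converges to the value of this distribution function at $(z_1,z_2)$. In other words,
\begin{equation}
\label{eqn:joint}
\left(\frac{\sqrt{k}}{a_n}(\widehat{\xi}_{\tau_n}-\xi),\ Q_n\right)\tod\mathcal{N}\big(0,\bm{V}(\gamma)+2\,\bm{C}(\gamma,R)\big).
\end{equation}

\vskip1ex\noindent
\emph{Step 3: back to the original scale.} The function $y\mapsto U(1/y)$ is nonincreasing and $\lceil n\alpha_n\rceil=n-\lfloor n\beta\rfloor$, so $\widehat{q}_{\alpha_n}=U(1/Y^*)$. Also $q_{\alpha_n}=U(1/\beta)$. By~\eqref{eqn:joint}, $Q_n=\OO_{\PP}(1)$, so $p/Y^*\to1$ in probability. Apply (F3) at $s=1/p$, once with $z=p/Y^*$ and once with $z=p/\beta$, and subtract. As $\sqrt{k}A(1/p)=\OO(1)$, we obtain
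\[
\frac{\sqrt{k}}{a_n}(\widehat{q}_{\alpha_n}-q_{\alpha_n})=\Big(\frac{p}{\beta}\Big)^{\gamma}\sqrt{k}\;\frac{(1-Q_n/\sqrt{k})^{-\gamma}-1}{\gamma}+\oo_{\PP}(1)=Q_n+\oo_{\PP}(1).
\]
Together with~\eqref{eqn:joint}, this proves both parts of the theorem. \qed

\end{document}
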